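# Harmonic maps and conformal geodesics: a proof by vertical strips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto characterized conformal geodesics in the conformal infinity of an Einstein manifold as the boundary values of asymptotically totally geodesic harmonic maps from the hyperbolic plane. We give a short proof. Choose the boundary metric so that the given curve $\gamma$ is a unit-speed geodesic. Then the vertical strip $(s,t)\mapsto(s,\gamma(t))$ already solves the harmonic map equation through the critical order, and the leading term of its second fundamental form is the conformal geodesic equation.

## 1. Introduction

Let $r$ be the distance from a fixed point of $\mathbb H^2$. For a map $u$, let $\nabla du$ be its second fundamental form and $\tau(u)=\operatorname{tr}\nabla du$ its tension field. A *harmonic extension* of a boundary curve will mean a formal polyhomogeneous proper extension $u$ with $|\tau(u)|=o(e^{-kr})$ for every $k$.

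**Theorem** (Matsumoto [M, Theorem 0.1]). *Let $(X,g_+)$ be a conformally compact Einstein manifold of dimension $n+1\ge3$ with smooth conformal infinity $M$. Let $\gamma\colon\partial_\infty\mathbb H^2\to M$ be a smooth immersion.*

1. *The curve $\gamma$ has a harmonic extension $u\colon\mathbb H^2\to X$, and every harmonic extension satisfies $|\nabla du|=O(e^{-2r})$.*
2. *Some harmonic extension satisfies $|\nabla du|=o(e^{-2r})$ if and only if $\gamma$ is a conformal geodesic.*

**Previous proofs.** Fine and Herfray [FH] proved the analogous result for surfaces that are critical for renormalized area. They gave one proof by explicit expansion and a shorter one using tractors and the ambient metric. Kuo [K] extended their result to indefinite signature. These arguments concern distinguished surfaces rather than arbitrary harmonic extensions.

The only proof of the Theorem that I know is Matsumoto's [M, §§2.2–2.6]. It works in an arbitrary boundary metric and solves for the first- and second-order coefficients of $u$. It then checks that the third-order obstruction cancels, computes $\nabla du$ on the resulting series, and recognizes the conformal geodesic equation.

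**What is new.** The proof below replaces the second-order computation, the third-order cancellation and the evaluation of $\nabla du$ on the series by a three-line computation for the map $(s,\gamma(t))$ (Lemma 1). What remains is a leading-term argument (Lemma 2) and one linearization (Lemma 3). No tractors, ambient metric or results of [M] or [FH] are used.

Arbitrary real exponents and logarithms are allowed from the start, and the gluing around the circle is included. Section 4, which the proof does not need, recovers the explicit coefficients and the indefinite-signature version in [M, Theorem 2.1].

**Borrowed ideas.** Testing for a conformal geodesic in a metric that makes the curve a geodesic goes back to Bailey and Eastwood [BE]; see also [EZ, §1]. Writing minimal submanifolds as graphs over a vertical cylinder is standard [GW]. Lemma 2 is a polyhomogeneous form of the boundary condition of Li and Tam [LT]. The final recursion is the usual indicial one, as in [M].

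## 2. Definitions and standard background

**Normal forms.** Normalize $\operatorname{Ric}g_+=-ng_+$. Each metric $g$ in the conformal class of $M$ determines collar coordinates $(x,y)$ in which

$$
g_+=x^{-2}\bar g,\qquad \bar g=dx^2+g_x,\qquad g_x=g-x^2P+o(x^2). \tag{1}
$$

Here $g_x$ has a termwise differentiable expansion in the monomials $x^k(\log x)^l$, with $k,l$ nonnegative integers. In particular, $\bar g$ is $C^2$ up to $x=0$. This is the setting of [M]. By [CDLS, Theorem A] and [FG], it covers every $C^2$ conformally compact Einstein metric with smooth conformal infinity. For $n\ge3$, $P$ is the Schouten tensor of $g$ [FG]. For $n=2$, (1) defines $P$, as in [M].

The coordinates $(\hat x,\hat y)$ belonging to $\hat g=e^{2\omega}g$ are determined by $|d\log\hat x|_{g_+}=1$ and $d\hat y^i\perp d\hat x$ [GL, §5]. With $\hat x=xe^{\Omega}$, these conditions read

$$
\partial_x\Omega=-\tfrac12x|d\Omega|_{\bar g}^2,\qquad
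\partial_x\hat y^i=-x\langle d\Omega,d\hat y^i\rangle_{\bar g},\qquad
(\Omega,\hat y)|_{x=0}=(\omega,y). \tag{2}
$$

They are solved by termwise integration, so $\Omega$ and $\hat y$ have expansions of the same kind as $g_x$. We also have the usual transformation law

$$
\hat P=P-\nabla d\omega+d\omega\otimes d\omega-\tfrac12|d\omega|^2g. \tag{3}
$$

This holds for $n=2$ as well. Indeed, by the Einstein condition the Schouten tensor of $\bar g$ is $-\partial_xg_x/(2x)$, which equals $P$ at $x=0$. Its transformation law restricts to (3), because $M$ is totally geodesic for $\bar g$ and $\partial_x\Omega=0$ on $M$.

**Conformal geodesics.** Use a half-plane model $s^{-2}(ds^2+dt^2)$ of $\mathbb H^2$. The function $se^r$ is smooth and positive up to $s=0$. Put $T=\dot\gamma(t)$ and $P(T)=P(T,\cdot)$. There is a unique 1-form $\alpha$ along $\gamma$ with

$$
\nabla_TT+2\alpha(T)T-|T|^2\alpha^\sharp=0. \tag{4}
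$$

The curve is a *conformal geodesic* if, in the half-plane parameters $t$, the following 1-form vanishes:

$$
C=\nabla_T\alpha-P(T)-\alpha(T)\alpha+\tfrac12|\alpha|^2T^\flat .
$$

**Formal extensions.** A formal polyhomogeneous proper extension of $\gamma$ is a compatible family of expansions, one for each choice of the coordinates above:

$$
u=(x,y)\sim(0,\gamma(t))+\sum_k s^{\nu_k}p_k(t,\log s),\qquad 0<\nu_1<\nu_2<\cdots\to\infty. \tag{5}
$$

Each $p_k$ is a polynomial in $\log s$ with coefficients smooth in $t$. Estimates are read on local maps into $X$ (so $x>0$) having these termwise differentiable expansions. They are locally uniform in $t$.

We say that $s^\nu p(t,\log s)$ has *order* $\nu$. A series is $o(s^\nu)$ exactly when all its terms have order greater than $\nu$.

Suppose a series (5) has $x=sa(t)+o(s)$ with $a>0$. Then Borel's lemma realizes it by a local map into $X$. Moreover $1/x$ and $\log x$ have expansions, so the series can be substituted into $g_+$ and transferred to any other choice of coordinates.

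## 3. Proof of the Theorem

Let $N=\partial_x$ and let $\bar\nabla$ be the connection of $\bar g$. Inner products of the vectors below are taken with $\bar g$. Put $B_{ss}=\nabla du(\partial_s,\partial_s)$, and define $B_{tt}$ and $B_{st}$ likewise.

Rescaling a metric by $e^{2f}$ adds $(Uf)V+(Vf)U-\langle U,V\rangle\operatorname{grad}f$ to $\nabla_UV$. Taking $f=-\log x$ in the target and $f=-\log s$ in the domain gives the exact formulas

$$
\begin{aligned}
B_{ss}&=\bar\nabla_su_s-\frac{2x_su_s-|u_s|^2N}{x}+\frac{u_s}{s},\\
B_{tt}&=\bar\nabla_tu_t-\frac{2x_tu_t-|u_t|^2N}{x}-\frac{u_s}{s},\\
B_{st}&=\bar\nabla_su_t-\frac{x_su_t+x_tu_s-\langle u_s,u_t\rangle N}{x}+\frac{u_t}{s}.
\end{aligned} \tag{6}
$$

Put $H=B_{ss}+B_{tt}$. The norms in the Theorem are

$$
|\tau(u)|=\frac{s^2}{x}|H|,\qquad
|\nabla du|=\frac{s^2}{x}\Big(|B_{ss}|^2+2|B_{st}|^2+|B_{tt}|^2\Big)^{1/2}. \tag{7}
$$

### The vertical strip

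We first arrange that $\gamma$ is a unit-speed geodesic near a given parameter value. Pairing (4) with $T$ gives $\alpha(T)=-(\log\lambda)'$, where $\lambda=|T|$. Choose coordinates on $M$ with $\gamma(t)=(t,0,\dots,0)$ on a short interval, and put

$$
\omega=-\log\lambda(y^1)+\sum_{i\ge2}\alpha_i(y^1)\,y^i ,
$$

extended to $M$ by a cutoff. Along the arc, $e^{-\omega}=\lambda$ and $d\omega=\alpha$. Hence (4) and (3) show that $\hat g=e^{2\omega}g$ satisfies

$$
|T|_{\hat g}=1,\qquad \hat\nabla_TT=0,\qquad \hat P(T)=-C .
$$

We use this *adapted* metric and its normal form, and drop the hats. Thus $|T|=1$ and $\nabla_TT=0$, and **the conformal geodesic equation is $P(T)=0$.**

**Lemma 1.** *The strip $v(s,t)=(s,\gamma(t))$ satisfies*

$$
B_{ss}=0,\qquad B_{tt}=o(s),\qquad B_{st}=-sP(T)^\sharp+o(s).
$$

*In particular, $H(v)=o(s)$.*

*Proof.* Substitute $x=s$, $v_s=N$ and $v_t=T$ into (6). Writing $g_s'=\partial_sg_s$, we get

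$$
\begin{aligned}
B_{ss}&=\bar\nabla_NN=0,\\
B_{st}&=\bar\nabla_NT=\tfrac12g_s^{-1}g_s'T=-sP(T)^\sharp+o(s),\\
B_{tt}&=\nabla^{g_s}_TT+\Big(-\tfrac12g_s'(T,T)+\frac{g_s(T,T)-1}{s}\Big)N .
\end{aligned}
$$

By (1), $\nabla^{g_s}_TT=O(s^2)$, and the bracket equals $sP(T,T)-sP(T,T)+o(s)$. ∎

### Comparison with the strip

**Lemma 2.** *In any normal form, a harmonic extension satisfies $u=(s|T|,\gamma)+o(s)$. In the adapted one, therefore, $u=v+o(s)$.*

*Proof.* By (6) and (7),

$$
xH=x(\bar\nabla_su_s+\bar\nabla_tu_t)-2(x_su_s+x_tu_t)+(|u_s|^2+|u_t|^2)N\longrightarrow0 \tag{8}
$$

as $s\to0$. Let $\mu=s^\nu|\log s|^l$ be the largest, as $s\to0$, among $s$ and the monomials occurring in $u-(0,\gamma)$. Write $u=(0,\gamma)+\mu z+o(\mu)$, where $z=(a(t),b(t))$. The Christoffel symbols of $\bar g$ are bounded, so

$$
\frac x\mu\to a,\qquad \frac{su_s}{\mu}\to\nu z,\qquad \frac{s^2\bar\nabla_su_s}{\mu}\to\nu(\nu-1)z .
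$$

Also $x_t\to0$, $u_t\to T$ and $\bar\nabla_tu_t=O(1)$. Let $\kappa=\lim(s/\mu)^2$, which is $1$ if $\mu=s$ and $0$ otherwise. Multiplying (8) by $(s/\mu)^2$ and taking the limit gives

$$
-\nu(\nu+1)az+(\nu^2|z|^2+\kappa|T|^2)N=0 .
$$

The tangential and normal components of this equation are

$$
ab=0,\qquad \nu a^2=\nu^2|b|^2+\kappa|T|^2 .
$$

They force $b=0$. If $\mu\ne s$, they also force $a=0$, contrary to the choice of $\mu$. So $\mu=s$, and $a=|T|$ because $x>0$. ∎

**Lemma 3.** *Let $u$ and $\tilde u$ both be $v+o(s)$. Suppose $\tilde u-u=w+o(s^\nu)$, where $w=s^\nu p(t,\log s)$ and $\nu>1$. Let $\xi$ be the $x$-component of $w$. Then, modulo $o(s^{\nu-2})$,*

$$
\begin{aligned}
\tilde B_{ss}-B_{ss}&\equiv w_{ss}-\frac{w_s}{s}+\frac{\xi}{s^2}N,\\
\tilde B_{tt}-B_{tt}&\equiv-\frac{w_s}{s}-\frac{\xi}{s^2}N,\\
\tilde B_{st}-B_{st}&\equiv\Big(\frac{\xi}{s^2}-\frac{\xi_s}{s}\Big)T+\frac{\langle w_s,T\rangle}{s}N .
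\end{aligned} \tag{9}
$$

*Consequently, with $\ell=\log s$,*

$$
\tilde H-H\equiv w_{ss}-\frac2s\,w_s=s^{\nu-2}(\partial_\ell+\nu)(\partial_\ell+\nu-3)\,p. \tag{10}
$$

*Proof.* Work modulo $o(s^{\nu-2})$ and go through the three columns of (6).

In the first column, the Christoffel symbols are $C^1$, first derivatives of $u$ are bounded, and $\partial_t$ does not lower orders. So the changes are $w_{ss}$, $0$, $0$.

In the second column, the numerators are $N$, $-N$, $T$ up to $o(1)$. Up to $o(s^{\nu-1})$, they change by $2w_s$, $0$ and $\xi_sT-\langle w_s,T\rangle N$. The factor $1/x=(1+o(1))/s$ changes by $-\xi/s^2$.

In the third column, the changes are $w_s/s$, $-w_s/s$, $0$.

Combining these gives (9). The sum of the first two lines of (9) is (10). ∎

On polynomials in $\ell$, the operator $\partial_\ell+k$ is bijective for every real $k\neq0$. So the operator acting on $p$ in (10) is bijective for $\nu>1$, $\nu\ne3$. For $\nu=3$, its kernel consists of the polynomials constant in $\ell$.

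### Conclusion

*Local existence.* By Lemma 1, $H(v)$ has only terms of integer order at least $2$. For $\nu=4,5,\dots$ in turn, (10) provides a correction of order $\nu$ that removes the term of order $\nu-2$ from $H$. All orders remain integers. This yields a local harmonic extension

$$
u_\gamma=v+o(s^3).
$$

By (9), the components $B$ of $u_\gamma$ agree with those of $v$ up to $o(s)$. So Lemma 1 and (7) give

$$
|\nabla du_\gamma|=\sqrt2\,|P(T)|\,s^2+o(s^2). \tag{11}
$$

*All other extensions.* Let $u\ne u_\gamma$ be a harmonic extension on the same interval or on a subinterval. By Lemma 2, the lowest term $w$ of $u-u_\gamma$ has order $\nu>1$. Since both maps are harmonic, (10) forces $w=s^3c(t)$ with $c\not\equiv0$. By (9), all components $B$ of $u$ are $O(s)$. Hence every harmonic extension satisfies

$$
|\nabla du|=O(s^2). \tag{12}
$$

Moreover, (9) gives $B_{ss}=s(3c+c^0N)+o(s)$, where $c^0$ is the $x$-component of $c$. The coefficient $3c+c^0N$ is nonzero wherever $c$ is. So $u_\gamma$ is the only harmonic extension with $B_{ss}=o(s)$.

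*Gluing.* In the hyperbolic norm, $\partial_r=-s\partial_s+o(1)$. By (12), the condition $B_{ss}=o(s)$ is therefore equivalent to

$$
|\nabla du(\partial_r,\partial_r)|_{g_+}=o(e^{-2r}). \tag{13}
$$

This condition involves no choice of coordinates or boundary metric. By uniqueness, the local extensions $u_\gamma$ agree on overlaps, so they define a harmonic extension along the whole circle. Together with (12), this proves part 1.

*Part 2.* A harmonic extension with $|\nabla du|=o(e^{-2r})$ satisfies (13), so it can only be $u_\gamma$. By (11), $u_\gamma$ has this decay exactly when $P(T)=0$ on each arc, that is, exactly when $\gamma$ is a conformal geodesic. ∎

## 4. Complements

**The coefficients in an arbitrary metric.** Let $g$ be any representative, and let $\hat g=e^{2\omega}g$ be adapted. From (2),

$$
\Omega=\omega-\tfrac14x^2|d\omega|^2+o(x^3),\qquad
\hat y=y-\tfrac12x^2\operatorname{grad}\omega+o(x^3).
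$$

The strip is given by $xe^\Omega=s$ and $\hat y=\gamma(t)$. Since $e^{-\omega}=\lambda$ and $d\omega=\alpha$ along $\gamma$, its expression in the coordinates of $g$ is

$$
x=\lambda s-\tfrac14\lambda^3|\alpha|^2s^3+o(s^3),\qquad
y=\gamma+\tfrac12\lambda^2\alpha^\sharp s^2+o(s^3). \tag{14}
$$

These are the coefficients found in [M, Theorem 2.1]. They come entirely from the change of normal form.

The finite-order assertions of that theorem also follow, because Lemma 2 used only $xH\to0$. Applying (10) to the lowest term of $u-v$ shows that $H=o(s)$ if and only if $u$ agrees with (14) up to a term $s^3c(t)+o(s^3)$. For such $u$, Lemma 1 and (9) show that $\nabla du=o(s^2)$ if and only if $c=0$ and $\gamma$ is a conformal geodesic.

**Indefinite signature.** Let $g$ have any signature, and let $g_x$ be given formally. Let the domain metric be $s^{-2}(ds^2+\varepsilon\,dt^2)$ with $\varepsilon=\pm1$, and assume $\varepsilon g(T,T)=\lambda^2>0$. Estimates of tensors now refer to components in the frames $s\partial_s,s\partial_t$ and $x\partial_x,x\partial_{y^i}$.

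The adapted metric has $g(T,T)=\varepsilon$. The last term of $B_{tt}$ in (6) and the right side of the second line of (9) acquire a factor $\varepsilon$, and $H=B_{ss}+\varepsilon B_{tt}$. Lemma 1, formula (10) and the local construction of $u_\gamma$ are unchanged.

Only the step $b=0$ in Lemma 2 needs a new argument. In this setting [M, Theorem 2.1] assumes an expansion with $u=(0,\gamma)+s(a,b)+O(s^2)$, so $u$ is $C^2$ up to the boundary. If $H=o(s)$, the $y^i$-component of $H$ gives

$$
(y^i_s\,\partial_s+\varepsilon\, y^i_t\,\partial_t)\log x=O(1).
$$

If $b^i(t_0)\ne0$, this vector field is transverse to the boundary at $t_0$. Then $\log x$ stays bounded along an integral curve reaching $s=0$, which contradicts $x\to0$. So $b=0$, and the $N$-component of $xH\to0$ gives $a=\lambda$. Formula (14) and the finite-order assertions above now follow as before.
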